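# Four martingales characterize a one-dimensional diffusion, and three test functions never suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sousa, Guerra and Yakubovich characterized the Shiryaev process, among continuous Markov processes, by two martingales built from the moment functions of the Whittaker convolution. We remove both the continuity and the Markov hypothesis: the first four moment martingales characterize it among all processes. The fourth martingale can be replaced by a single expectation, and the characterization is stable with an optimal constant. More generally, for every regular diffusion without killing, we find the least number of test functions whose martingale problem determines it. This number is 4 among càdlàg processes, 3 among processes with one-sided jumps, and 2 among continuous processes.

## 1. Known results and what is new

For $\alpha<1/2$, the *index Whittaker diffusion* $Y$ on $[0,\infty)$ has generator
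$$L=\tfrac14\Big[x^2\frac{d^2}{dx^2}+\big(x^{-1}+(3-4\alpha)x\big)\frac d{dx}\Big],\tag{1}$$
and $2Y^2$ is the Shiryaev process. Define $\phi_0=1$ and $L\phi_k=k\phi_{k-1}$, with $\phi_k(0)=\phi_k'(0)=0$. The main theorem of [SGY, §6.4] says that a *Markov* process $X$ with *continuous paths* is this diffusion if and only if
$$\phi_1(X_t)-t\quad\text{and}\quad\phi_2(X_t)-2t\phi_1(X_t)+t^2$$
are local martingales.

Related results are of two kinds.

* **Continuous paths.** Lévy's characterization of Brownian motion was extended to one-dimensional diffusions by Doob [Do], Arbib [Ar] and Voit [Vo], and to Sturm–Liouville hypergroups by Rentzsch and Voit [ReV].
* **No continuity assumption.** Wesołowski [We] characterized Brownian motion by four polynomial martingales. The same holds for Bessel processes; see [ReV, §7.2] and [RöV, Theorem 4.49]. The method is an exact computation of the fourth moment of an increment. It requires the test functions to be polynomials in one function, so it applies neither to the $\phi_k$ nor to a general diffusion.

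To my knowledge, the following results are new.

1. A four-martingale characterization with no continuity or Markov assumption, for (1) and for every diffusion with one reflecting or entrance boundary and one natural boundary (Theorem A).
2. The exact number of test functions needed for an arbitrary regular diffusion when jumps are allowed, including a lower bound valid for every choice of test functions (Theorem B). Sufficiency of two functions for continuous paths is essentially classical.
3. A quantitative form of the characterization, which is an exact identity in the Whittaker case (Theorem C and Corollary D).

The proofs borrow three classical ideas: Korovkin's peak functions [Al], zero counting in Chebyshev systems [KS], and Lindeberg's telescoping argument.

## 2. Setting and results

### Diffusions

Let $Y$ be a regular diffusion without killing, with semigroup $P_t$ and resolvent $R_\lambda$. After a change of variable it is in natural scale, on an interval $I\subset[-\infty,\infty]$ with interior $(l,r)$. Its speed measure $m$ has full support and may be singular or have atoms.

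An endpoint belonging to $I$ is either *absorbing* or *Neumann*. The latter means reflecting (possibly sticky), or an entrance boundary adjoined to the state space. Endpoints outside $I$ are inaccessible.

Write $D^\pm$ for one-sided derivatives. Let $\mathcal D$ consist of the $f\in C(I)$ for which there is $Lf\in C(I)$ such that:

* $f''=Lf\cdot m$ on $(l,r)$, in the sense of distributions;
* $Lf=0$ at absorbing endpoints;
* $D^+f(y)=\int_{[l,y]}Lf\,dm$ if $l$ is Neumann, and $D^-f(y)=-\int_{[y,r]}Lf\,dm$ if $r$ is Neumann.

Put $\mathcal D^k=\{f:f,Lf,\dots,L^{k-1}f\in\mathcal D\}$. For a càdlàg process $X$ in $I$ put
$$M^f_t=f(X_t)-f(X_0)-\int_0^tLf(X_s)\,ds .$$
We use two standard facts; see [IM, Ch. 4], [BS, Ch. II] and [RY, §VII.3].

**(F1)** For $X=Y$ and $f\in\mathcal D$, $M^f$ is a local martingale. By the Itô–Tanaka and occupation formulas, this remains true if $Lf$ is only bounded and Borel on a compact subinterval of $(l,r)$.

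**(F2)** $P_t$ preserves $C_b(I)$. For $\psi\in C_b(I)$ and $\lambda>0$, the function $g=R_\lambda\psi$ lies in $\mathcal D$ and $\lambda g-Lg=\psi$.

### Processes

Let $X$ be an $I$-valued process adapted to $(\mathcal F_t)$. Call it a *realization of $Y$* if
$$E[\psi(X_t)\mid\mathcal F_s]=P_{t-s}\psi(X_s)\qquad(s\le t,\ \psi\in C_b(I)).$$
We distinguish three classes of paths. For each, $S_x$ denotes the set of possible values of $X_t$ when $X_{t-}=x$.

| Class | Paths | $S_x$ |
|---|---|---|
| 2 | continuous | $\{x\}$ |
| 3 | càdlàg, all jumps in one prescribed direction | $I\cap[x,\infty]$ or $I\cap[-\infty,x]$ |
| 4 | càdlàg | $I$ |

For these classes the filtration satisfies the usual conditions. We call $Z$ a local martingale if $Z-Z_0$ is one.

### Moment functions

Consider the hypothesis

**(H)** $l$ is a Neumann endpoint and $r$ is a natural boundary.

Under (H), define $u_0=1$ and
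$$u_k(x)=\int_l^x\!\int_{[l,y]}u_{k-1}\,dm\,dy,\qquad H_k(t,x)=\sum_{j=0}^k\frac{(-t)^j}{j!}u_{k-j}(x).$$
Then $Lu_k=u_{k-1}$. Thus $L$ is nilpotent on $V_n=\operatorname{span}(u_0,\dots,u_n)$, and $H_k(t,\cdot)=e^{-tL}u_k$.

For (1), the point $0$ is entrance, $\infty$ is natural, and $\phi_k=k!\,u_k$ in the original coordinate. So the martingales of [SGY] are $H_1$ and $2H_2$. (We use the normalization $L\phi_1=1$ of the proofs there. The integrals displayed in its §6.4 omit a factor 4.)

**Theorem A.** *Assume (H), and let $n\in\{2,3,4\}$.*

*(a) A process $X$ of class $n$ is a realization of $Y$ if and only if $H_1(t,X_t),\dots,H_n(t,X_t)$ are local martingales.*

*(b) Any adapted process for which $H_1(t,X_t),\dots,H_4(t,X_t)$ are martingales is a realization of $Y$. No path regularity is needed.*

*(c) From every starting point there is a Markov process $X$ of class $n$ which is not a realization of $Y$, although $H_1(t,X_t),\dots,H_{n-1}(t,X_t)$ are martingales and $Eu_n(X_t)<\infty$ for all $t$.*

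**Theorem B.** *Let $Y$ be any regular diffusion without killing, and let $n\in\{2,3,4\}$.*

*(a) There are $f_1,\dots,f_n\in\mathcal D$ such that every process of class $n$ for which all $M^{f_i}$ are local martingales is a realization of $Y$.*

*(b) For any $f_1,\dots,f_{n-1}\in\mathcal D$ and any non-absorbing starting point, there is a time-homogeneous Markov process of class $n$ for which all $M^{f_i}$ are local martingales, but which is not a realization of $Y$.*

**Theorem C.** *Assume (H). Let $X$ be any adapted process such that $H_k(t,X_t)$ is a martingale for $k=1,2,3$, and $Eu_4(X_t)<\infty$ for all $t$. Then, for $s\le t$,*
$$\Delta(s,t):=E[H_4(t,X_t)\mid\mathcal F_s]-H_4(s,X_s)\ge0 .$$
*For every $g\in\mathcal D^4$ with $g,Lg,\dots,L^4g$ bounded,*
$$\big|E[g(X_t)\mid\mathcal F_s]-P_{t-s}g(X_s)\big|\le\|L^4g\|_\infty\,\Delta(s,t).\tag{2}$$
*In particular, give $Y_0$ the law of $X_0$. Then*
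$$\delta(T):=Eu_4(X_T)-Eu_4(Y_T)\ge0,$$
*with equality if and only if $X$ is a realization of $Y$ on $[0,T]$.*

For (1) and $\lambda>0$, let $w_\lambda$ be the kernel of the index Whittaker transform. By [SGY, §§2–3], we have $w_\lambda\in\mathcal D$, $Lw_\lambda=-\lambda w_\lambda$, $w_\lambda(0)=1$ and $|w_\lambda|\le1$.

**Corollary D.** *For the operator (1) and $X$ as in Theorem C,*
$$\sup_{\lambda>0}\ \lambda^{-4}\big|Ew_\lambda(X_t)-e^{-\lambda t}Ew_\lambda(X_0)\big|=\delta(t).$$
*Hence the constant in (2) is optimal.*

## 3. A Korovkin principle for martingale problems

Call $f\in\mathcal D$ *flat* at an interior point $x$ if $D^-f(x)D^+f(x)\le0$. By convention, every $f\in\mathcal D$ is flat at a Neumann endpoint. We need three elementary facts.

**(R1)** If $f(a)=f(b)$ with $a<b$, then $f$ is flat somewhere in $(a,b)$. Take an extremum.

**(R2)** If $f$ is flat at $x$, and $Lf>0$ strictly between $x$ and $y\ne x$, then $f(y)>f(x)$. For interior $x$ we have $D^+f(x)-D^-f(x)=Lf(x)\,m\{x\}\ge0$. Hence $D^-f(x)\le0\le D^+f(x)$, and strict convexity gives the claim. At a Neumann endpoint, use the boundary condition.

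**(R3)** If $f$ is flat at $a<b$, then $Lf$ vanishes somewhere in $(a,b)$. Otherwise (R2), applied to $f$ or $-f$, gives both $f(a)<f(b)$ and $f(b)<f(a)$.

In the rest of this section, $V\subset\mathcal D$ is a finite-dimensional space containing $1$. The process $X$ is of class $n$, and $M^f$ is a local martingale for every $f\in V$. For $g\in\mathcal D$ and $x\in I$, consider the condition

**(M)** For every $\varepsilon>0$ there are $f\in V$ and a neighbourhood $N$ of $x$ such that
$$f(x)=g(x),\qquad f\le g\ \text{ on }N\cup S_x,\qquad Lf\ge Lg-\varepsilon\ \text{ on }N .$$

No uniformity in $x$ is required.

**Proposition 1.** *If $g$ and $Lg$ are bounded and (M) holds at every $x$, then $M^g$ is a submartingale.*

*Proof.* Fix $\varepsilon>0$, a norm on $V$, and the metric $d(x,y)=|\arctan x-\arctan y|$ on $I$. Consider the pairs $(x,f)$ with $\|f\|\le k$ that satisfy the three conditions in (M) with $N=\{y:d(x,y)<1/k\}$. They form a closed subset of $I\times\{\|f\|\le k\}$. Its projection $I_k\subset I$ is therefore closed, and taking the lexicographic minimum of each section gives a Borel selection $x\mapsto f_x$ on $I_k$. By (M), $\bigcup_kI_k=I$.

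Fix $s<t$ and $A\in\mathcal F_s$. Let $\sigma$ be a member of a common localizing sequence for the $M^f$, $f\in V$. Put $T=s\vee(t\wedge\sigma)$ and
$$Z_v=g(X_v)-\int_s^v\big(Lg(X_u)-\varepsilon\big)\,du .$$
Call a stopping time $\tau\in[s,T]$ *good* if $E[1_A(Z_\tau-Z_s)]\ge0$. The time $s$ is good.

*Step 1: an increasing limit $\tau$ of good times $\tau_i$ is good.* Put $\xi=\lim X_{\tau_i}$ and $\mathcal G=\bigvee_i\mathcal F_{\tau_i}$. Since $\xi$ equals $X_\tau$ or $X_{\tau-}$, we have $X_\tau\in S_\xi$.

By optional stopping and martingale convergence, $f(X_\tau)-f(\xi)$ is integrable and has conditional mean zero given $\mathcal G$, for each $f\in V$. The same then holds for bounded $\mathcal G$-measurable random elements of $V$. On $\{\xi\in I_k\}$,
$$g(X_\tau)-g(\xi)\ge f_\xi(X_\tau)-f_\xi(\xi).$$
Hence $E[g(X_\tau)-g(\xi)\mid\mathcal G]\ge0$. By bounded convergence, $E[1_AZ_\tau]\ge\lim_iE[1_AZ_{\tau_i}]$.

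*Step 2: if $\tau$ is good and $P(\tau<T)>0$, there is a good $\tau'\ge\tau$ with $E\tau'>E\tau$.* Choose $k$ such that $B=\{\tau<T,\ X_\tau\in I_k\}$ has positive probability. Off $B$ put $\tau'=\tau$. On $B$ put
$$\tau'=T\wedge\inf\{v>\tau:d(X_v,X_\tau)>1/(2k)\},$$
which exceeds $\tau$ by right continuity.

On $B$, write $x=X_\tau$ and let $N$ be the ball of radius $1/k$ about $x$. The path stays in $N$ on $[\tau,\tau')$, and $X_{\tau'-}\in N$. As $N$ is an interval, $X_{\tau'}\in N\cup S_x$. Therefore
$$Z_{\tau'}-Z_\tau\ge M^{f_x}_{\tau'}-M^{f_x}_\tau\quad\text{on }B .$$
The right side has conditional mean zero given $\mathcal F_\tau$. So $\tau'$ is good.

*Step 3.* Start from $\tau_0=s$ and choose good times $\tau_{i+1}\ge\tau_i$ with
$$E\tau_{i+1}\ge\sup\{E\tau:\tau\ge\tau_i,\ \tau\text{ good}\}-2^{-i}.$$
Their limit is good by Step 1, and no later good time has a larger mean. By Step 2 it equals $T$. Now let $\sigma\to\infty$ and $\varepsilon\to0$ to get $E[1_A(M^g_t-M^g_s)]\ge0$. ∎

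**Corollary 2.** *Suppose (M) holds at every $x$ for all $g=R_\lambda\psi$, where $\lambda>0$ and $\psi\in C_b(I)$ is constant near each absorbing endpoint. Then $X$ is a realization of $Y$.*

*Proof.* Proposition 1 applies to $\pm g$, so $M^g$ is a martingale. By (F2) and integration by parts,
$$R_\lambda\psi(X_s)=E\Big[\int_0^\infty e^{-\lambda v}\psi(X_{s+v})\,dv\Bigm|\mathcal F_s\Big].$$
For $A\in\mathcal F_s$, the bounded right-continuous functions $v\mapsto E[1_A\psi(X_{s+v})]$ and $v\mapsto E[1_AP_v\psi(X_s)]$ thus have the same Laplace transform. So they coincide. Such $\psi$ are uniformly dense in $C_b(I)$. ∎

**Lemma 3.** *Let $x$ be non-absorbing, and assume the following.*

**(J)** *If $x$ is interior, $f\mapsto(D^+f(x),Lf(x))$ maps $V$ onto $\mathbb R^2$. If $x$ is Neumann, $f\mapsto Lf(x)$ maps $V$ onto $\mathbb R$.*

**(P)** *There is $F\in V$ with $F(x)=LF(x)=0$, and $D^+F(x)=0$ if $x$ is interior, with this property: for every $f\in V$ and every neighbourhood $N$ of $x$, there is $C>0$ with $|f|\le CF$ on $S_x\setminus N$.*

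*Then (M) holds at $x$ for every bounded $g\in\mathcal D$.*

In class 2, (P) holds trivially with $F=0$.

*Proof.* By (J), choose $f_0\in V$ with $(g-f_0)(x)=0$ and $L(g-f_0)(x)=\varepsilon/2$, and with $D^+(g-f_0)(x)=0$ if $x$ is interior. By (R2), $f_0\le g$ near $x$.

Taking $f=1$ in (P) shows that $F\ge0$ on $S_x$. Since $g$ is bounded, (P) also gives a $C$ such that $f=f_0-CF\le g$ on $S_x$. The function $g-f$ vanishes and is flat at $x$, and $L(g-f)(x)=\varepsilon/2$. Hence $f\le g$ and $Lf\ge Lg-\varepsilon$ near $x$. ∎

## 4. Moment functions and the proof of Theorem A(a)

Assume (H) in this section and the next.

### Growth and integrability

**Lemma 4.** *$u_k/u_{k+1}\to0$ at $r$, for every $k\ge0$.*

*Proof.* Since $r$ is natural, Feller's criteria give $u_1(r-)=\infty$ and $\int_{[c,r)}(y-c)\,m(dy)=\infty$ for interior $c$. The first is the case $k=0$. The second gives $\int u_1\,dm=\infty$, because $u_1$ is convex and strictly increasing.

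Let $k\ge1$ and assume the claim for smaller indices. Then $u_k\ge u_1$ near $r$, so $u_k\to\infty$ and $\int u_k\,dm=\infty$. Consequently
$$\frac{D^+u_k(y)}{D^+u_{k+1}(y)}=\frac{\int_{[l,y]}u_{k-1}\,dm}{\int_{[l,y]}u_k\,dm}\longrightarrow0 .$$
Integrating gives the claim. ∎

We have $u_k=\sum_j\frac{t^j}{j!}H_{k-j}(t,\cdot)$. Integration by parts in this identity and in the definition of $H_k$ shows, for càdlàg $X$:
$$H_k(t,X_t),\ k\le n,\text{ are local martingales}\iff M^f\text{ is a local martingale for all }f\in V_n.\tag{3}$$

**Lemma 5.** *Let $n\ge1$. Let $X$ be càdlàg and start at a fixed point, with all jumps landing in a fixed compact set. Suppose that $M^{u_k}$ for $k<n$, and $M^{u_n}_t-\int_0^tb(X_s)\,ds$ for some bounded Borel $b$, are local martingales. Then $Eu_n(X_t)<\infty$, and $H_k(t,X_t)$ is a martingale for $k<n$.*

*Proof.* Let $\tau_y=\inf\{t:X_t>y\}$. The process stopped at $\tau_y$ stays in a compact set, so the stopped local martingales are martingales. By induction on $k\le n$, $Eu_k(X_{t\wedge\tau_y})$ is bounded by a polynomial in $t$ that does not depend on $y$.

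Fatou's lemma gives $Eu_n(X_t)<\infty$. By Lemma 4, for $k<n$ the variables $H_k(t\wedge\tau_y,X_{t\wedge\tau_y})$ are uniformly integrable in $y$. Use (3) and let $y\uparrow r$. ∎

Applied to $Y$, with arbitrary $n$, this gives
$$P_tf=e^{tL}f\qquad(f\in V_n).\tag{4}$$

### Counting zeros

Say that $f$ has a zero of order at least $k$ at $x$ if the first $k$ statements in the relevant list hold.

* For interior $x$: $f(x)=0$; $f$ is flat at $x$; $Lf(x)=0$; $Lf$ is flat at $x$; $L^2f(x)=0$; and so on.
* For $x=l$: $f(l)=0$; $Lf(l)=0$; $L^2f(l)=0$; and so on.

Zeros are counted with their orders.

**Lemma 6.** *Let $n\ge1$. If $f\in\mathcal D^n$ has at least $n+1$ zeros in $[l,b]$, then $Lf$ has at least $n$ zeros there. Hence $L^nf$ vanishes somewhere in $[l,b]$.*

*Proof.* Choose zeros of total order $n+1$. Say these have order $k_0\ge0$ at $l$, and orders $k_1,\dots,k_p\ge1$ at distinct interior points. The case $p=0$ is immediate, so let $p\ge1$.

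Let $q$ be the number of $i\ge1$ with $k_i\ge2$, and put $e=\min(k_0,1)$. The function $f$ is flat at $l$ and at these $q$ points. By (R1), it is flat at $p-1+e$ further points lying strictly between consecutive chosen zeros. By (R3), $Lf$ has $q+p-1+e$ zeros strictly between consecutive ones among these flat points.

In addition, $Lf$ has order at least $k_0-e$ at $l$, and at least $k_i-2$ at each of the $q$ multiple zeros. The total is
$$q+p-1+k_0+\sum_{i\ge1,\ k_i\ge2}(k_i-2)=\sum_{i\ge0}k_i-1=n.\qquad∎$$

If $f=\sum_{k\le d}c_ku_k$ with $c_d\ne0$, then $L^df=c_d$ has no zero. Thus
$$\text{a nonzero element of }V_n\text{ has at most }n\text{ zeros.}\tag{5}$$

Attach to each $x\in I$ a sequence of linear functionals:

* $f(x),\ D^+f(x),\ Lf(x),\ D^+Lf(x),\dots$ if $x$ is interior;
* $f(l),\ Lf(l),\ L^2f(l),\dots$ if $x=l$.

If the first $k$ of them vanish on $f$, then $f$ has a zero of order at least $k$ at $x$. By (5), the first $n$ form a basis of the dual of $V_{n-1}$. So there is a unique $F_{n,x}\in u_n+V_{n-1}$ on which they all vanish.

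**Lemma 7.** *$F_{3,x}$ is positive to the right of $x$ and negative to the left. $F_{4,x}$ is positive on $I\setminus\{x\}$.*

*Proof.* By (5), $F=F_{n,x}$ has no zero besides $x$, and its order at $x$ is exactly $n$. By Lemma 4, $F/u_n\to1$ at $r$, so $F>0$ to the right of $x$. Now let $x$ be interior.

If $n=3$, then $LF$ vanishes at $x$ but is not flat there. So $LF$ changes sign at $x$, and by (R2) so does $F$.

If $n=4$, then $L^2F(x)\ne0$. Two applications of (R2) show that $LF$, and then $F$, has the sign of $L^2F(x)$ on a punctured neighbourhood of $x$. ∎

**Proof of Theorem A(a).** Suppose the $n$ processes are local martingales. By (3), Section 3 applies with $V=V_n$. Condition (J) holds because the first three functionals at $x$ are independent on $V_2$.

For $n=3,4$, Lemma 7 lets us choose $F=\pm F_{n,x}$ positive on $S_x\setminus\{x\}$. The bound in (P) holds on compact subsets of $S_x\setminus\{x\}$ by continuity, and near $r$ by Lemma 4. Lemma 3 and Corollary 2 show that $X$ is a realization of $Y$.

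Conversely, if $X$ is a realization, (4) shows that $1_{\{X_0\le y\}}H_k(t,X_t)$ is a martingale for each $y<r$. ∎

## 5. Stability: Theorem C, Theorem A(b) and Corollary D

Write $F_x=F_{4,x}$. For $g\in\mathcal D^4$, let $T_xg\in V_3$ be the element that agrees with $g$ on the first four functionals at $x$. The coefficients of $F_x$ and $T_xg$ are Borel functions of $x$.

**Lemma 8.** *For $x,y\in I$ there is $\zeta\in[l,x\vee y]$ with*
$$g(y)-T_xg(y)=L^4g(\zeta)\,F_x(y).\tag{6}$$
*Moreover, for $h\ge0$,*
$$(e^{hL}F_x)(x)\le\eta_h(x):=\frac{h^2}2u_2(x)+\frac{h^3}6u_1(x)+\frac{h^4}{24}.\tag{7}$$

*Proof.* For $y=x$, both sides of (6) vanish. For $y\ne x$, choose $c$ so that $g-T_xg-cF_x$ vanishes at $y$. This function has five zeros in $[l,x\vee y]$. By Lemma 6, $L^4g-c$ vanishes somewhere in that interval. This proves (6).

Write $F_x=u_4-au_3-a'u_2-\cdots$. By Lemma 6, both $L^3F_x=u_1-a$ and $L^2F_x=u_2-au_1-a'$ vanish somewhere in $[l,x]$. The first fact gives $a\ge0$, so $L^3F_x(x)\le u_1(x)$. If $z\le x$ is a zero of $L^2F_x$, then
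$$L^2F_x(x)=u_2(x)-u_2(z)-a\big(u_1(x)-u_1(z)\big)\le u_2(x).$$
Since $F_x(x)=LF_x(x)=0$ and $L^4F_x=1$, (7) follows. ∎

**Proof of Theorem C.** Let $f\in V_4$ have $u_4$-coefficient $c$. Expanding $f$ in the basis $H_k(v+h,\cdot)$, $0\le k\le4$, gives
$$E[f(X_{v+h})\mid\mathcal F_v]=(e^{hL}f)(X_v)+c\,\Delta(v,v+h).\tag{8}$$
This extends to $\mathcal F_v$-measurable coefficients, by restricting to events on which they are bounded.

Take $f=F_x$ with $x=X_v$. By Lemma 7 and (7),
$$0\le E[F_x(X_{v+h})\mid\mathcal F_v]\le\Delta(v,v+h)+\eta_h(X_v).\tag{9}$$
By (4) and (8), $T_xg(X_{v+h})$ has conditional mean $(P_hT_xg)(x)$. By (4) and (7), $P_hF_x(x)\le\eta_h(x)$. By (6), $|g-T_xg|\le\|L^4g\|_\infty F_x$. Together these give
$$\big|E[g(X_{v+h})\mid\mathcal F_v]-P_hg(X_v)\big|\le\|L^4g\|_\infty\big(\Delta(v,v+h)+2\eta_h(X_v)\big).\tag{10}$$

If $f\in\mathcal D$ and $f,Lf$ are bounded, (F1) gives $f=R_1(f-Lf)$. Thus $P_uf=R_1P_u(f-Lf)$, and (F2) gives $P_uf\in\mathcal D$ and $LP_uf=P_uLf$. Consequently $P_ug$ satisfies the same hypotheses as $g$, and $\|L^4P_ug\|_\infty\le\|L^4g\|_\infty$.

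Put $h=(t-s)/N$ and $t_i=s+ih$. Apply (10) at $v=t_i$ to $P_{t-t_{i+1}}g$, condition on $\mathcal F_s$, and sum over $0\le i<N$. The differences on the left and the terms $\Delta$ both telescope. So the left side of (2) is at most
$$\|L^4g\|_\infty\big(\Delta(s,t)+2\mathcal E_N\big),\qquad\mathcal E_N=\sum_{i<N}E[\eta_h(X_{t_i})\mid\mathcal F_s].$$
Summing (9) in the same way gives $\Delta(s,t)\ge-\mathcal E_N$.

By (8), $Eu_1(X_v)$ and $Eu_2(X_v)$ are polynomials in $v$. Hence $E\mathcal E_N=O(1/N)$. Letting $N\to\infty$ proves $\Delta\ge0$ and (2).

By (4) and (8), $\delta(T)=E\Delta(0,T)\ge0$. If $\delta(T)=0$, the submartingale $H_4(t,X_t)$ has constant mean on $[0,T]$, so $\Delta(s,t)=0$ for $s\le t\le T$. Apply (2) to $g=(\lambda R_\lambda)^4\psi$ with $\psi\in C_b(I)$. As $\lambda\to\infty$, these functions converge boundedly and pointwise to $\psi$. So $X$ is a realization of $Y$ on $[0,T]$. The converse is immediate. ∎

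**Proof of Theorem A(b).** The hypotheses give $Eu_4(X_t)<\infty$ and $\Delta\equiv0$. Apply Theorem C. ∎

**Proof of Corollary D.** We have $P_tw_\lambda=e^{-\lambda t}w_\lambda$ and $\|L^4w_\lambda\|_\infty=\lambda^4$. So (2) shows that the supremum is at most $\delta(t)$.

For the reverse inequality, note that $F_l=u_4$. By (6),
$$\lambda^{-4}(w_\lambda-T_lw_\lambda)(y)=w_\lambda(\zeta)\,u_4(y)\quad\text{for some }\zeta\le y .$$
This is bounded in modulus by $u_4(y)$. It tends to $u_4(y)$ as $\lambda\downarrow0$, because integrating $Lw_\lambda=-\lambda w_\lambda$ twice gives $|1-w_\lambda|\le\lambda u_1$. Elements of $V_3$ have the same mean at $X_t$ as at $Y_t$. By dominated convergence,
$$\lambda^{-4}\big(Ew_\lambda(X_t)-Ew_\lambda(Y_t)\big)\to\delta(t)\qquad(\lambda\downarrow0).$$
Processes with $\delta(t)>0$ for some $t$ exist by Theorem A(c), proved in Section 7. So the constant in (2) is optimal. ∎

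## 6. Arbitrary diffusions: proof of Theorem B(a)

Let $j\in\{0,1,2\}$ be the number of Neumann endpoints, and put $\theta=\arctan$. Choose $\omega\in C_b(I)$ that vanishes at absorbing endpoints and is positive elsewhere. Define
$$V=\{f\in\mathcal D:\ Lf=\omega\cdot(p\circ\theta)\text{ for a polynomial }p\text{ of degree}\le n-2+j\}.$$

The solutions of $f''=\omega\,(p\circ\theta)\,m$ on $(l,r)$, with $p$ as above, form a space of dimension $n+1+j$. Each Neumann endpoint imposes one linear condition. A solution satisfying these conditions extends continuously to $I$, by Feller's integral criteria for accessible and entrance endpoints, since $\omega\,(p\circ\theta)$ is bounded. Hence $\dim V\ge n+1$.

**Condition (J).** Let $x$ be non-absorbing. Put $d=n-2$ if $x$ is interior, and $d=n-1$ if $x$ is Neumann. Let $j'$ be the number of Neumann endpoints other than $x$, so that $\deg p\le d+j'$. Consider the $n+1$ functionals
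$$f(x),\qquad D^+f(x)\ \text{ (only for interior }x),\qquad p^{(i)}(\theta(x))\quad(0\le i\le d).\tag{11}$$

If $f\in V$ is flat at $x$, then (R3) gives a zero of $p\circ\theta$ strictly between $x$ and each of the $j'$ other Neumann endpoints. So if all the functionals (11) vanish, $p$ has at least $d+1+j'$ roots. Then $p=0$, and hence $f=0$. Thus $\dim V=n+1$, and (11) is a basis of the dual space. This proves (J).

**Condition (P).** Let $n\ge3$. Take $F\in V$, with polynomial $p$, on which all the functionals (11) vanish except $p^{(d)}(\theta(x))=\pm1$. The root of multiplicity $d$ at $\theta(x)$ and the $j'$ roots just described exhaust the roots of $p$.

If $F$ were flat at an interior point other than $x$, (R3) would give one root too many. So by (R1), $x$ is the only zero of $F$. By (R2), the sign of $F$ on each side of $x$ is the sign of $p\circ\theta$ near $x$ on that side. For $n=4$ and interior $x$ the two signs agree, since $d=2$. In every other case $S_x$ lies on one side of $x$. We can therefore choose the sign so that $F>0$ on $S_x\setminus\{x\}$.

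By compactness, it remains to check the bound in (P) near an endpoint outside $I$ that is approached by $S_x$. Say it is $r$, and fix $y_0\in(x,r)$. The location of the roots shows that $p\circ\theta\ge c>0$ on $[y_0,r)$. Also $F(y_0)>0$ and $D^+F(y_0)>0$. For $f\in V$ and large $C$, both functions $CF\pm f$ are then convex on $[y_0,r)$, with positive value and slope at $y_0$. So $|f|\le CF$ there.

By Lemma 3, (M) holds at every non-absorbing point.

**Absorbing endpoints.** Say $r$ is absorbing, and let $g=R_\lambda\psi$ with $\psi$ constant near $r$. Then $v=g-g(r)$ satisfies $Lv=\lambda v$ near $r$. So $|v|$ is convex there, and it vanishes at $r$. As $g$ is bounded,
$$|g(y)-g(r)|\le C\min(1,r-y)\qquad(y\in I).$$

There is also $F\in V$ with $F(r)=0$ and $F(y)\ge c\min(1,r-y)$ for some $c>0$. If $j=0$, take $F(y)=r-y$. If $j=1$, take $F=f(r)-f$, where $f\in V$ solves $Lf=\omega$; this $f$ is convex and strictly increasing.

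For large $C'$, the function $g(r)-C'F$ is a minorant of $g$ that touches it at $r$. Since $LF(r)=Lg(r)=0$, (M) holds at $r$.

Now choose $f_1,\dots,f_n$ so that $1,f_1,\dots,f_n$ is a basis of $V$, and apply Corollary 2. ∎

## 7. Optimality: proofs of Theorems B(b) and A(c)

Let $V$ be spanned by $1$ and the $n-1$ given functions. We may assume that $V$ contains a nonconstant function, and we are free to change its basis. The idea is to trade part of the local motion for jumps, in a way that $V$ cannot detect.

### Step 1: an exact identity

We find an open interval $J$ with compact closure in $(l,r)$, points $y_1,y_2\in(l,r)\setminus J$, continuous $p_1,p_2\ge0$ on $J$, and bounded Borel $a,b$ on $J$, such that
$$\sum_{i=1}^2p_i(x)\big(f(y_i)-f(x)\big)=a(x)Lf(x)+b(x)D^-f(x)\qquad(x\in J,\ f\in V).\tag{12}$$
In addition we require:

* for $n=2$: $p_1=p_2=0$ and $a=1$;
* for $n=3$: $p_1=1$ and $p_2=0$, with $y_1$ on the prescribed side of $J$;
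* for $n=4$: $p_1+p_2>0$.

Choose $f_1\in V$ and a nondegenerate compact interval $K\subset(l,r)$ on which $D^\pm f_1\ge c>0$. For $n=2$, take $J\subset K$ and $b=-Lf_1/D^-f_1$.

Now let $n\ge3$. For $f\in\mathcal D$ put
$$Wf=Lf\cdot D^-f_1-Lf_1\cdot D^-f .$$
Since $D^+f(x)-D^-f(x)=m\{x\}Lf(x)$, replacing $D^-$ by $D^+$ does not change $Wf$. So $Wf$ is both left and right continuous. The quotient rule for functions of bounded variation gives, on $K$,
$$d\Big(\frac{D^+f}{D^+f_1}\Big)=\frac{Wf}{D^+f_1\,D^-f_1}\,dm.\tag{13}$$

Suppose first that $Wf=0$ on $K$ for all $f\in V$. By (13), every $f\in V$ is then an affine function of $f_1$ on $K$. So (12) holds with $p_1=1$, $p_2=0$, $a=0$ and $b=(f_1(y_1)-f_1)/D^-f_1$, for any $J\subset K$ and $y_1\in K\setminus J$.

Otherwise, shrink $K$ and choose $f_2\in V$ with $Wf_2>0$ on $K$. For $x\in K$, let $\Pi_xf$ be the element of $\operatorname{span}(1,f_1,f_2)$ that shares with $f$ the values $f(x)$, $D^-f(x)$ and $Lf(x)$. The determinant of this linear system is $Wf_2(x)$, which is bounded away from zero. For each fixed $y$, therefore,
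$$\Pi_xf(y)-f(x)=a_y(x)Lf(x)+b_y(x)D^-f(x),$$
where $a_y,b_y$ are bounded Borel functions independent of $f$.

Write $V=\operatorname{span}(1,f_1,f_2,f_3)$, with $f_3=0$ if $n=3$, and put $G_x=f_3-\Pi_xf_3$. To obtain (12), it is enough to find bounded $p_i$ with
$$p_1(x)G_x(y_1)+p_2(x)G_x(y_2)=0\qquad(x\in J).\tag{14}$$

Using $D^+$ instead of $D^-$ gives the same $\Pi_x$. So $G_x(y)$ is continuous in $x$. Put $q=Wf_3/Wf_2$. Since $W1=Wf_1=0$ and $WG_x(x)=0$, we have
$$WG_x=\big(q-q(x)\big)Wf_2,\qquad G_x(x)=D^\pm G_x(x)=0.\tag{15}$$
If $q$ is constant on $K$, then $G_x=0$ on $K$ by (13). In that case (14) holds with $p_1=1$, $p_2=0$, any $J\subset K$ and any $y_1\in K\setminus J$. This covers $n=3$.

Suppose $q$ is not constant. By (15), no $G_x$ vanishes identically on $K$. Thus the relatively open sets
$$U_\pm=\{x\in K:\ \pm G_x(y)>0\text{ for some }y\in K\}$$
cover $K$. We show that both are nonempty.

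Replacing $f_3$ by $-f_3$ if necessary, choose $z_1<z_2$ in $K$ and $\gamma$ with $q(z_1)<\gamma<q(z_2)$. If $x$ is the last point of $[z_1,z_2]$ where $q=\gamma$, then $q>\gamma$ on $(x,z_2]$, and (13) and (15) give $G_x(z_2)>0$. If $x$ is the first such point, they give $G_x(z_1)<0$.

Since $K$ is connected, $U_+\cap U_-$ is nonempty. Being relatively open, it contains an interior point $x_0$ of $K$. Choose $y_1,y_2$ with $G_{x_0}(y_1)>0>G_{x_0}(y_2)$; neither equals $x_0$. On a small interval $J$ about $x_0$, the positive functions $p_1(x)=-G_x(y_2)$ and $p_2(x)=G_x(y_1)$ satisfy (14). This completes Step 1.

### Step 2: the process

Take a nonzero continuous $\kappa\ge0$ with compact support in $J$. Choose it so small that
$$|\kappa a|\le\tfrac12\quad\text{and}\quad\int|\beta|\,dm<1,\qquad\text{where }\beta=\frac{\kappa b}{1-\kappa a}.$$
Products with $\kappa$ are taken to be zero off $J$.

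Let $\rho$ be the right-continuous solution of $d\rho(x)=\rho(x-)\beta(x)\,m(dx)$ that equals $1$ to the left of $J$. This Doléans exponential is bounded away from $0$ and $\infty$, and it is constant to the right of $J$. Define a new scale function and speed measure by
$$d\tilde s=\rho\,dx,\qquad d\tilde m=\frac{dm}{\rho\,(1-\kappa a)} .$$
Near each endpoint these differ from the original ones only by normalization. They therefore define a regular diffusion $\tilde Y$ on $I$ with the same boundary behaviour as $Y$.

For $f\in\mathcal D$, the quotient rule gives
$$d\Big(\frac{D^+f}{\rho}\Big)=\frac{Lf-\beta D^-f}{\rho}\,dm=\tilde Lf\,d\tilde m,\qquad\tilde Lf:=Lf-\kappa\,(aLf+bD^-f).$$
By (F1) for $\tilde Y$, the process $f(\tilde Y_t)-\int_0^t\tilde Lf(\tilde Y_s)\,ds$ is a local martingale.

Let $X$ move as $\tilde Y$ and, in addition, jump from $x$ to $y_i$ at the bounded rate $\kappa(x)p_i(x)$. This is the standard addition of jumps to a Markov process [EK, §4.10]. The result is a time-homogeneous Markov process of class $n$. For $f\in\mathcal D$, the process $f(X_t)-\int_0^t\mathcal Af(X_s)\,ds$ is a local martingale, where
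$$\mathcal Af=Lf+\kappa\Big[\sum_ip_i\cdot\big(f(y_i)-f\big)-aLf-bD^-f\Big].$$
By (12), $\mathcal Af=Lf$ for every $f\in V$. So all the required $M^f$ are local martingales.

It remains to see that $X$ is not a realization of $Y$. From any non-absorbing point, $\tilde Y$ spends positive time in $\{\kappa>0\}$ with positive probability. For $n=3,4$, the process $X$ therefore jumps with positive probability.

For $n=2$ we have $X=\tilde Y$. The law of a regular diffusion started at a non-absorbing point determines its scale and speed on $(l,r)$, up to normalization. Equality in law with $Y$ would thus force $\rho\equiv1$ and $\tilde m=m$. This is impossible, since $a=1$, $\kappa\not\equiv0$ and $m$ has full support. Theorem B(b) is proved.

Finally, assume (H) and take $V=V_{n-1}$. The function $\mathcal Au_n-Lu_n$ is bounded, and all jumps land in $\{y_1,y_2\}$. Lemma 5 now gives Theorem A(c). ∎
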